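\documentclass[aps,amsmath,amssymb,nofootinbib,onecolumn,notitlepage]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Classification of Universal Equations of State in Horizon Thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Lovelock gravity the radial field equation on a spherical horizon is an equation of state $P=P(V,T)$ whose form does not depend on the matter content. We determine all Lagrangians polynomial in the Riemann tensor that have this property. In $d=4$ only Einstein's equation of state occurs. In $d\geq5$ the complete list goes beyond Lovelock and quasi-topological gravity: at each curvature order $k\geq3$ it contains $k-2$ further independent terms, all nonlinear in $T$. Covariant derivatives of the curvature remove the four-dimensional obstruction, and we construct polynomial metric theories in $d=4$ with universal Van der Waals behaviour. The horizon first law is more restrictive. In every polynomial metric theory, with or without covariant derivatives, it forces the quasi-topological equation of state, and Einstein's in $d=4$. This answers a question of Hansen, Kubiz\v n\'ak and Mann. Finally, among Lagrangians polynomial in the Riemann tensor, universality on distorted horizons leaves only the Lovelock equation of state.
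\end{abstract}

\maketitle

\section{Introduction}

Black hole horizons carry an entropy and a temperature \cite{Bekenstein,Hawking}, and it has long been suspected that the gravitational field equations are themselves thermodynamic relations \cite{Jacobson}. {\em Horizon thermodynamics}, introduced by Padmanabhan \cite{Padmanabhan}, gives this idea a concrete form.

One takes a static spherical black hole of temperature $T$ and geometric volume $V$, and calls the horizon value of $T^r{}_r$ the pressure $P$. The radial Einstein equation then becomes a {\em horizon equation of state} (HES),
\be\label{HES}
P=P(V,T)\,.
\ee
Multiplying it by $\delta V$ gives the {\em horizon first law} (HFL),
\be\label{HFL}
\delta E=T\delta S-P\delta V\,,
\ee
in which $E$ and $S$ depend only on the horizon radius. The same construction works in Lovelock gravity \cite{Lovelock,Paranjape,Kothawala}. Hansen, Kubiz\v n\'ak and Mann \cite{HKM} stressed that the Lovelock HES is {\em universal}, in that its form is the same for all matter. They found Van der Waals behaviour and triple points in it, and suggested that such criticality might extend to gravitational theories in general.

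A universal HES is also known for quasi-topological gravities \cite{Oliva,Myers,Sheykhi}, which exist at all curvature orders in $d\geq5$ \cite{BCH}, and for their non-polynomial versions, which exist in $d=4$ as well \cite{Borissova1,Borissova2,Unified}. All these theories have second-order equations in spherical symmetry, and their HES is linear in $T$. Equations of state nonlinear in $T$ are known in generalized quasi-topological gravity \cite{Shebang,LuMann}, but they are derived for solutions with $g_{tt}g_{rr}=-1$ and not for arbitrary matter. In a sequel \cite{HKM2}, Hansen, Kubiz\v n\'ak and Mann asked which theories have an HES linear in $T$, and guessed that they are the quasi-topological ones.

The classification results closest to ours are those of Moreno and Murcia \cite{MM} and of Bueno, Hennigar and Murcia \cite{BHM}, and we borrow their parametrization of spherical curvature invariants. They impose conditions on the field equations at all radii. Here the condition concerns one component on one surface, and it admits more theories.

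Our aim is to find out how far universality extends. We i)~classify all theories polynomial in the Riemann tensor that have a universal HES, ii)~construct four-dimensional theories with covariant derivatives whose HES is universal and differs from Einstein's, iii)~determine all equations of state compatible with the HFL, allowing any number of covariant derivatives, and iv)~prove a converse to the result of \cite{HKM} for distorted horizons.

The first two results are derived in Sec.~II and the third in Sec.~III. Sec.~IV gives examples of $P-V$ criticality in the new theories. Distorted horizons are treated in Sec.~V, and Sec.~VI discusses the scope of the results.

\section{Higher-curvature gravity and horizon equation of state}

\subsection{Universality}

Let $d=n+2\geq4$, and consider the action
\be
I=\frac{1}{16\pi}\int d^dx\sqrt{-g}\,L+I_m\,,
\ee
with field equations $\cE_{\mu\nu}=8\pi T_{\mu\nu}$. Any cosmological constant is counted as matter. In a {\em metric theory}, $L$ is a finite linear combination of complete metric contractions of products of the Riemann tensor and its covariant derivatives. A term with $2k$ derivatives of the metric has {\em order} $k$, and we normalize $L$ to be $R$ plus terms of order $k\geq2$. A {\em Riemann theory} is a metric theory without covariant derivatives. All conditions below are linear in $L$ and do not mix orders, so they also apply term by term to power series.

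The static metrics of interest are
\be\label{metric}
ds^2=-N^2f\,dt^2+\frac{dr^2}{f}+r^2d\Sigma^2_\sigma\,,\qquad f(r_+)=0\,,\quad N(r_+)=1\,,
\ee
with $f(r)$ and $N(r)$ smooth. Here $d\Sigma_\sigma^2$ has dimension $n$, constant sectional curvature $\sigma$ and volume $\Sigma$. Following \cite{HKM}, we set\footnote{The choice $N(r_+)=1$ normalizes the Killing vector at the horizon, and is equivalent to the condition $f'(r_+)=g'(r_+)$ in the notation of \cite{HKM}. The temperature normalized at infinity differs from $T$ by a redshift factor that depends on the exterior matter, even in Einstein gravity.}
\be
T=\frac{f'(r_+)}{4\pi}\,,\qquad V=\frac{\Sigma\, r_+^{n+1}}{n+1}\,,\qquad P=T^r{}_r\big|_{r_+}\,,\qquad \Pi\equiv16\pi P\,.
\ee
Boost invariance at the bifurcation surface gives $T^t{}_t=T^r{}_r$ there, so that $\Pi=2\cE^t{}_t|_{r_+}$.

Every metric \eqref{metric} solves the field equations for some conserved $T_{\mu\nu}$. We therefore call a theory {\em universal} if, for all metrics \eqref{metric} with $\sigma=1$ and $T>0$, the value of $\Pi$ depends only on $r_+$ and $T$.

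The restrictions on $\sigma$ and $T$ can be dropped. In ingoing coordinates the metric is $-N^2f\,d\tau^2+2N\,d\tau\,dr+r^2d\Sigma_\sigma^2$, which shows that $\Pi$ is a polynomial in $\sigma$, $r_+^{\pm1}$ and finitely many Taylor coefficients of $f$ and $N$ at $r_+$. The change of coordinates $r\to cr$, $t\to t/c$ sends $f\to c^2f$ and $\sigma\to c^2\sigma$. Universality thus holds on an open set of these data, and hence for all of them. Invariance under the same rescaling shows that a universal $\Pi$ is a polynomial in the two variables
\be\label{psiB}
\psi=\frac{\sigma}{r_+^2}\,,\qquad B=-\frac{2\pi T}{r_+}\,.
\ee
A term of order $k$ contributes a homogeneous polynomial of degree $k$.

\subsection{The field equation on the horizon}

Put $\nu=N'/N$. The curvature of \eqref{metric} is diagonal in the static orthonormal frame. Its sectional curvatures are $K$ in the $tr$-plane, $B+a$ in the $ti$-planes, $B-a$ in the $ri$-planes and $\psi$ in the $ij$-planes, where $i,j$ label directions along $\Sigma$ and
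\be\label{sectional}
K=-\frac{f''}{2}-\frac32f'\nu-f(\nu'+\nu^2)\,,\qquad B=-\frac{f'+f\nu}{2r}\,,\qquad a=-\frac{f\nu}{2r}\,,\qquad \psi=\frac{\sigma-f}{r^2}\,.
\ee
On the horizon $a$ vanishes, and $\psi$ and $B$ take the values \eqref{psiB}.

Suppose that $L$ reduces on \eqref{metric} to a polynomial $\cL(K,B,\psi,a,Y)$. The variable $Y=f/r^2$ is absent for Riemann theories and is included for later use. Under $\delta N=\epsilon N$ the quantities $\psi$ and $Y$ are fixed, while
\be
\delta K=-\bigl(\tfrac32f'+2f\nu\bigr)\epsilon'-f\epsilon''\,,\qquad \delta B=\delta a=-\frac{f\epsilon'}{2r}\,.
\ee
With $\mu=Nr^n$, and with subscripts denoting partial derivatives, varying $\int\mu\cL\,dr$ gives
\be
-2\cE^t{}_t=\cL+\frac1\mu\left[\Bigl(\mu\bigl(\tfrac32f'+2f\nu\bigr)\cL_K\Bigr)'-\bigl(\mu f\cL_K\bigr)''+\Bigl(\frac{\mu f}{2r}(\cL_B+\cL_a)\Bigr)'\right].
\ee
At $f=0$ this becomes
\be\label{master}
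\Pi=-\cL+K\cL_K+B(\cL_B+\cL_a)-B\Bigl(n\cL_K+r\frac{d\cL_K}{dr}\Bigr).
\ee

On a diagonal curvature tensor, a complete contraction is a polynomial in the sectional curvatures. This polynomial does not depend on the signature and is invariant under permutations of the frame. For a Riemann theory, exchanging $t$ and $r$ shows that $\cL$ is even in $a$. Hence only
\be
\ell(K,B,\psi)=\cL\big|_{a=0}
\ee
enters \eqref{master}. Write $v=\psi-B$. On the horizon, \eqref{sectional} gives $r\psi'=-2v$ and $rB'=K-B-2r\nu B$, and so
\be\label{master2}
\Pi=-\ell+K\ell_K+B\ell_B-nB\ell_K+2Bv\,\ell_{K\psi}-B(K-B-2r\nu B)\,\ell_{KB}-rBK'\,\ell_{KK}\,.
\ee

At fixed $r_+$ and $T$, the horizon values of $\nu$, $K$ and $K'$ can be chosen independently by adjusting $N'$, $f''$ and $f'''$. Independence of $K'$ and of $\nu$ requires $\ell_{KK}=\ell_{KB}=0$, that is,
\be\label{AF}
\ell=A(\psi)K+F(\psi,B)\,.
\ee
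Conversely, \eqref{AF} gives
\be\label{PiAF}
\Pi=(B\partial_B-1)F-nBA+2BvA'\,,
\ee
which depends only on $\psi$ and $B$. A Riemann theory is therefore universal if and only if \eqref{AF} holds. The same two conditions occur as an intermediate step in Proposition~1 of \cite{BHM}, where they remove fourth derivatives from the $N=1$ field equations.

\subsection{Admissible reduced Lagrangians}

Not every polynomial $\ell$ comes from a $d$-dimensional Lagrangian. As in \cite{MM,BHM}, we use the linear coordinates
\be\label{Rwz}
R=2K+4nB+n(n-1)\psi\,,\qquad w=K-2B+\psi\,,\qquad z=K+(n-2)B-(n-1)\psi\,,
\ee
in which $v=(w-z)/n$. The Weyl tensor $W$ has sectional values
\be\label{Weyl}
\frac{n-1}{n+1}\,w\,,\qquad -\frac{n-1}{n(n+1)}\,w\,,\qquad \frac{2}{n(n+1)}\,w
\ee
in the $tr$-plane, the mixed planes and the $ij$-planes respectively. At $a=0$ the trace-free Ricci tensor is $Z=z\hat Z$, with $\hat Z={\rm diag}(n,n,-2,\dots,-2)/(n+2)$.

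Every complete contraction of one $W$, of one $Z$, or of one $W$ with one $Z$ vanishes. So $\ell$ contains no monomial $R^pw$, $R^pz$ or $R^pwz$. We call a polynomial with this property {\em admissible}.

For $n\geq3$ there is no other restriction. Let a superscript $\circ$ denote the trace-free part, and define $(W\cdot U)_{\mu\nu}=W_{\mu\alpha\nu\beta}U^{\alpha\beta}$ and $X_{\mu\nu}=(W_{\mu\alpha\beta\gamma}W_\nu{}^{\alpha\beta\gamma})^\circ$. From \eqref{Weyl},
\be\label{dictionary}
W\cdot\hat Z=\frac{(n-1)(n+2)}{n(n+1)}\,w\hat Z\,,\qquad (Z\hat Z)^\circ=\frac{n-2}{n+2}\,z\hat Z\,,\qquad X=\frac{2(n-1)(n-2)}{n^2}\,w^2\hat Z\,.
\ee
Applying the first two operations repeatedly to $Z$ and $X$ produces $w^iz^j\hat Z$ whenever $j\geq1$ or $i\geq2$. Contracting these tensors with $Z$ or $X$ gives every nonconstant monomial in $w$ and $z$ except $w$, $z$, $wz$, $w^2$ and $w^3$. The last two are nonzero multiples of
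\be
W^2=W_{\mu\nu}{}^{\rho\lambda}W_{\rho\lambda}{}^{\mu\nu}\,,\qquad W^3=W_{\mu\nu}{}^{\rho\lambda}W_{\rho\lambda}{}^{\alpha\beta}W_{\alpha\beta}{}^{\mu\nu}\,.
\ee
Multiplying by powers of $R$, we obtain the following version of the dictionary of \cite{MM}.

\begin{lemma}\label{lem}
The polynomial $\ell$ of a Riemann theory is admissible. For $d\geq5$, every admissible polynomial arises from a polynomial curvature invariant.
\end{lemma}

\subsection{Classification}

We now intersect \eqref{AF} with the admissible polynomials. Put
\be
\Delta=R-d(d-1)\psi=\frac2n\bigl[2(n+1)z-(n+2)w\bigr]\,,
\ee
and for a polynomial $\varphi$ define
\be\label{lphi}
\ell_\varphi=d(d-1)\varphi(\psi)+\varphi'(\psi)\Delta+4\varphi''(\psi)v^2\,.
\ee
This is the reduced Lagrangian of quasi-topological gravity \cite{BCH,BHM}. It has the form \eqref{AF} with $A=2\varphi'$. To check that it is admissible, expand about $x=R/[d(d-1)]$. Up to terms cubic in $(w,z)$,
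\be
\ell_\varphi=d(d-1)\varphi(x)+\varphi''(x)\Bigl[4v^2-\frac{\Delta^2}{2d(d-1)}\Bigr].
\ee
The coefficient of $wz$ is $-8/n^2$ in both $4v^2$ and $\Delta^2/[2d(d-1)]$, so it cancels. Inserting \eqref{lphi} into \eqref{PiAF} gives the quasi-topological HES
\be\label{Pih}
\Pi_h=-n(n+1)h(\psi)+2nv\,h'(\psi)\,,\qquad nh=(n+2)\varphi-2\psi\varphi'\,.
\ee
As $\varphi=\psi+O(\psi^2)$ varies, $h$ ranges over the polynomials satisfying
\be\label{hcond}
h=\psi+O(\psi^2)\,,\qquad h\ \text{has no term}\ \psi^{d/2}\,.
\ee
The Lovelock HES of \cite{HKM} is the case $\deg h\leq(d-1)/2$, with $h=\sum_k\alpha_k\frac{(d-3)!}{(d-2k-1)!}\psi^k$.

Now take any universal Riemann theory, and choose $\varphi$ with $2\varphi'=A$ and $\varphi(0)=0$. The difference $D=\ell-\ell_\varphi$ is admissible and independent of $K$. Because $D$ has no terms linear in $w$ or $z$, its differential is proportional to $dR$ along the line $K=B=\psi$. But $dR$ has a nonzero $dK$ component, so $dD$ vanishes on this line. Since $D$ has no constant term, it follows that $D=v^2D_2(\psi,B)$. The coefficient of $wz$ in $D$ is then $-2D_2(x,x)/n^2$, and this must vanish too. Hence
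\be
D=v^3Q(\psi,B)
\ee
for some polynomial $Q$. Conversely, every $v^3Q$ is at least cubic in $(w,z)$ and is therefore admissible.

By \eqref{PiAF}, this term adds $(B\partial_B-1)(v^3Q)$ to $\Pi$. The addition is divisible by $v^2$ and has no term linear in $B$. A polynomial $v^2J$ has no term linear in $B$ exactly when $2J=\psi J_B$ at $B=0$, that is, when $J=(\psi+2B)Q_0(\psi)+B^2Q_1(\psi,B)$. At order $k\geq2$ these polynomials form a space of dimension $k-2$, and so do the polynomials $v^3Q$. The map between the two spaces is injective, because the kernel of $B\partial_B-1$ consists of $B$ times polynomials in $\psi$, and no nonzero such product is divisible by $v$. The map is therefore bijective.

In $d=4$ there is one more constraint. Exchanging the $tr$-plane with the tangent plane of $\Sigma$ shows that $\ell$ is symmetric in $K$ and $\psi$. Being affine in $K$, it is affine in $\psi$, and so $\varphi=\psi+\alpha\psi^2$. Then $\ell_\varphi=R+\alpha(4K\psi+8B^2)$ is affine in $\psi$ as well, which forces $Q=0$. Moreover $h=\psi$ by \eqref{Pih}. Together with Lemma~\ref{lem}, this proves our main result.

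\begin{theorem}\label{thm1}
A Riemann theory is universal if and only if $\ell=\ell_\varphi+(\psi-B)^3Q(\psi,B)$ for some polynomials $\varphi=\psi+O(\psi^2)$ and $Q$. For $d\geq5$ every such pair occurs, and the universal equations of state are exactly
\be\label{general}
16\pi P=\Pi_h+(\psi-B)^2\Bigl[(\psi+2B)\,Q_0(\psi)+B^2Q_1(\psi,B)\Bigr].
\ee
Here $\psi$ and $B$ are given by \eqref{psiB}, $h$ obeys \eqref{hcond}, and $Q_0$ and $Q_1$ are arbitrary polynomials. For $d=4$ the only universal equation of state is Einstein's,
\be\label{Einstein}
P=\frac{T}{2r_+}-\frac{\sigma}{8\pi r_+^2}\,.
\ee
\end{theorem}

\subsection{Four dimensions with covariant derivatives}

The obstruction in $d=4$ arises because a curvature polynomial cannot tell the $tr$-plane from the tangent plane of $\Sigma$. Derivatives of the curvature can, since they single out the radial direction. Set $d=4$ and consider the vectors
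\be
U_\nu=\tfrac12\bigl(W_\nu{}^{\alpha\beta\gamma}\nabla^\mu W_{\mu\alpha\beta\gamma}-W^{\mu\alpha\beta\gamma}\nabla_\mu W_{\nu\alpha\beta\gamma}\bigr)\,,\qquad
\tilde U_\nu=\tfrac12\bigl(Z_\nu{}^{\alpha}\nabla^\mu Z_{\mu\alpha}-Z^{\mu\alpha}\nabla_\mu Z_{\nu\alpha}\bigr)\,.
\ee
By symmetry both are radial on \eqref{metric}. We evaluate them in the orthonormal frame, without setting $a=0$. The sectional values of $W$ are $W_{tr}=W_{ij}=w/3$ and $W_{ti}=W_{ri}=-w/6$. The eigenvalues of $Z$ are $Z_t=z/2+2a$, $Z_r=z/2-2a$ and $Z_i=-z/2$.

For $\alpha\neq r$ we have $\nabla_{e_\alpha}e_r=k_\alpha e_\alpha$, with $k_t=(f'/2+f\nu)/\sqrt f$ and $k_i=\sqrt Y$. Up to index symmetries and signature factors, the only nonzero components of $\nabla Z$ and $\nabla W$ are the radial derivatives of the eigenvalues and
\be
\nabla_\alpha Z_{r\alpha}=k_\alpha(Z_r-Z_\alpha)\,,\qquad \nabla_\alpha W_{r\beta\alpha\beta}=k_\alpha(W_{r\beta}-W_{\alpha\beta})\qquad\text{(no sums)}\,.
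\ee
The radial derivatives cancel in $U$ and $\tilde U$, leaving
\begin{align}
U_r&=\sum_{\alpha\neq r}k_\alpha\sum_{\beta\neq r,\alpha}(W_{r\beta}-W_{\alpha\beta})^2=\sqrt Y\,w^2\,,\\
\tilde U_r&=\frac12\sum_{\alpha\neq r}k_\alpha(Z_r-Z_\alpha)^2=\sqrt Y\,(z-2a)^2+8k_ta^2=\sqrt Y\,\bigl[z^2+O(f)\bigr]\,.
\end{align}
In this subsection $O(f^m)$ means $f^m$ times a polynomial in $1/r$, $f$, $f'$, $f''$, $\nu$ and $f\nu'$.

Up to $O(f)$, the $rr$-components of $g$, $2Z$ and $3W\cdot Z$ are $1$, $z$ and $wz$. Contracting one of these tensors with two of the vectors $U,\tilde U$ gives, up to $O(f^2)$, any product
\be
Y\times\{w^4,\ w^2z^2,\ z^4\}\times\{1,\ z,\ wz\}\,.
\ee
We may multiply further by $R$ and by
\be
\tfrac34W^2=w^2\,,\qquad \tfrac94W^3=w^3\,,\qquad Z_{\mu\nu}Z^{\mu\nu}=z^2+O(f)\,,\qquad 3(W\cdot Z)_{\mu\nu}Z^{\mu\nu}=wz^2+O(f)\,.
\ee
Every monomial of degree six in $(w,z)$ is one of $w^4,w^2z^2,z^4$ times one of $w^2,z^2,wz$. Every monomial of degree seven is one of them times one of $w^3,wz^2,w^2z,z^3$. Higher degrees follow on multiplying by $w^2$ and $z^2$. So $YR^pw^iz^j+O(f^2)$ is the reduction of a polynomial invariant whenever $i+j\geq6$.

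Since $v=(w-z)/2$, it follows that for any polynomial $Q(\psi,B)$ there is a term in $L$ whose reduction is
\be\label{4dterm}
\tfrac12\,Y\,w\,v^5Q(\psi,B)+O(f^2)\,.
\ee
The remainder does not contribute to $\Pi$. It is itself $O(f^2)$; its derivative with respect to $\nu$ is $O(f^2)$ and is differentiated once in the Euler--Lagrange expression for $N$; and its derivative with respect to $\nu'$ is $O(f^3)$ and is differentiated twice. To the first term of \eqref{4dterm} we apply \eqref{master}. On the horizon $Y=0$ and $rY'=-2B$, so a term $Yq(K,B,\psi)$ contributes $2B^2q_K$. As $w_K=1$, we arrive at the following result.

\begin{theorem}\label{thm2}
For every polynomial $Q$ there is a four-dimensional metric theory, polynomial in the Riemann tensor and its first covariant derivative, with the universal equation of state
\be\label{4dHES}
P=\frac{T}{2r_+}-\frac{\sigma}{8\pi r_+^2}+\frac{B^2(\psi-B)^5Q(\psi,B)}{16\pi}\,.
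\ee
\end{theorem}

\section{Horizon first law \& Gibbs free energy}

Consider now an arbitrary metric theory. Suppose that there are functions $E(r_+)$ and $S(r_+)$ such that \eqref{HFL} holds on every black hole horizon \eqref{metric} with $\sigma=1$ and $N=1$. This is the setting of \cite{HKM2}. We do not assume that $S$ is the Wald entropy.

The hypothesis says that $P=T\,dS/dV-dE/dV$. The polynomial argument of Sec.~II\,A applies within the family $N=1$. On that family $\Pi$ is therefore a polynomial in $(\psi,B)$ that is affine in $B$, and the same polynomial applies to cosmological and degenerate horizons. We determine it by evaluating the field equations on three geometries.

{\em Schwarzschild--de Sitter.} Take $f=1-xr^2-m/r^{n-1}$, with $x>0$ and $m$ small. The Riemann tensor is that of constant curvature $x$ plus a Weyl tensor $W=O(m)$ that is trace-free and divergence-free. We use the familiar fact that such a perturbation solves the linearized equations of any metric theory:
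\be\label{linear}
\cE_{\mu\nu}=e(x)g_{\mu\nu}+O(m^2)\,.
\ee
Indeed, a term of $\cE_{\mu\nu}$ linear in $W$ is a contraction of $\nabla\cdots\nabla W$ with two free indices. Unless it contains a trace of $W$, some index of $W$ is contracted with a derivative. Commuting that derivative inwards gives a divergence of $W$, terms linear in $W$ with two fewer derivatives, and terms of order $m^2$. Induction on the number of derivatives proves \eqref{linear}.

On the cosmological horizon,
\be
\psi=x+\frac{m}{r_+^{n+1}}\,,\qquad B=x-\frac{n-1}{2}\,\frac{m}{r_+^{n+1}}\,.
\ee
By \eqref{linear}, $\Pi$ does not change to first order in $m$, and so
\be\label{dS}
2\,\partial_\psi\Pi=(n-1)\,\partial_B\Pi\qquad\text{on}\quad B=\psi\,.
\ee
Define $h$ by $\Pi(x,x)=-n(n+1)h(x)$. Differentiating and using \eqref{dS} gives $\partial_B\Pi=-2nh'$ on $B=\psi$. A polynomial affine in $B$ is fixed by its value and its $B$-derivative on this line. Hence $\Pi=\Pi_h$.

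{\em The round sphere.} The integral over $S^d$ of a term of order $d/2$ is independent of the radius. Such a term contributes nothing to the trace of $\cE_{\mu\nu}$ on $S^d$. Since $e(x)$ does not depend on the signature, $\Pi(x,x)=2e(x)$ has no term $x^{d/2}$. Thus $h$ obeys \eqref{hcond}.

{\em Degenerate horizons in $d=4$.} Take $f=-K(r-r_+)^2$, for which $B=0$. In ingoing coordinates put $r=r_++\epsilon y$ and $\tau=\tilde\tau/\epsilon$. As $\epsilon\to0$ the metric converges smoothly to a product of two surfaces with constant curvatures $K$ and $\psi$. Hence $\Pi(\psi,0)$ equals the trace of $\cE^\mu{}_\nu$ over the first factor of this product.

We compute this trace on $S^2\times S^2$, in the manner of the entropy function \cite{Sen}. Covariant derivatives of the curvature vanish there, so $L$ reduces to a symmetric polynomial $\lambda(K,\psi)$, and the volume is proportional to $1/(K\psi)$. Rescaling the first factor in the action gives
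\be
\Pi(\psi,0)=K\lambda_K-\lambda\,.
\ee
The left side is independent of $K$, so $\lambda_{KK}=0$. By symmetry and our normalization, $\lambda=2(K+\psi)+cK\psi$, whence $\Pi(\psi,0)=-2\psi$. On the other hand, \eqref{Pih} gives $\Pi(\psi,0)=4\psi h'-6h$. The only polynomial solution is $h=\psi$.

Conversely, $\Pi=\Pi_h$ gives \eqref{HFL} with
\be\label{ES}
E=\frac{n\Sigma}{16\pi}\,r_+^{n+1}h(\psi)\,,\qquad S=\frac{\Sigma}{4}\,r_+^n\varphi'(\psi)\,,
\ee
as one checks using $nh'=n\varphi'-2\psi\varphi''$. For $d\geq5$ every $h$ obeying \eqref{hcond} is realized, by Theorem~\ref{thm1}.

\begin{theorem}\label{thm3}
A metric theory, with any number of covariant derivatives, obeys the horizon first law on all spherical horizons with $N=1$ if and only if its equation of state on them is the quasi-topological one, \eqref{Pih}--\eqref{hcond}. The energy and entropy are then \eqref{ES}, up to additive constants. For $d\geq5$ every such $h$ occurs. For $d=4$ the equation of state is \eqref{Einstein} and $S$ is a quarter of the area, up to a constant.
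\end{theorem}

The guess of \cite{HKM2} is thus correct as a statement about equations of state. As a statement about Lagrangians it fails if only $N=1$ is tested. In $d=6$, for example, the admissible term $\ell=(K-B)v^2=(w-v)v^2$ contributes zero to \eqref{master2} when $\nu=0$. It has $\ell_{KB}\neq0$ and so is not quasi-topological. If the HFL is required for all $N$, Theorem~\ref{thm1} does force $\ell=\ell_\varphi$ for a Riemann theory, because a nonzero multiple of $v^2$ is never affine in $B$.

For any universal theory a horizon Gibbs free energy can be defined by integrating along isotherms,
\be
G=PV-\int^V P(\bar V,T)\,d\bar V\,.
\ee
The integration constant is a function of $T$, and drops out when phases are compared at equal temperature. Coexistence is thus governed by Maxwell's equal area rule. When the HFL holds, this is the potential $G=E-TS+PV$ of \cite{HKM}. For the other theories of Theorem~\ref{thm1}, the Wald entropy \cite{Wald} is still $\Sigma r_+^n\ell_K/8$, the function in \eqref{ES}, but it no longer equals $-(\partial G/\partial T)_P$.

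\section{$P-V$ criticality: some examples}

In this section $\sigma=1$. Einstein's equation of state \eqref{Einstein} is quadratic in $1/r_+$ and has no critical point. By Theorems~\ref{thm1} and \ref{thm3}, universal criticality in four dimensions is therefore impossible in any Riemann theory, and in any metric theory obeying the HFL. The new theories behave differently.

\subsection{Cubic gravity}

The simplest new theory has $\ell=R+\alpha v^3$. In $d=5$ we have $27v^3=(w-z)^3$, and \eqref{Weyl} and \eqref{dictionary} give the Lagrangian
\be
L=R+\frac{\alpha}{27}\Bigl(\frac98W^3-\frac{45}{8}W_{\mu\alpha\beta\gamma}W_\nu{}^{\alpha\beta\gamma}Z^{\mu\nu}+3W_{\mu\alpha\nu\beta}Z^{\mu\nu}Z^{\alpha\beta}-\frac{25}{6}Z^\mu{}_\nu Z^\nu{}_\rho Z^\rho{}_\mu\Bigr).
\ee
Since $(B\partial_B-1)v^3=-v^2(\psi+2B)$, its HES is
\be
P=\frac{3T}{4r_+}-\frac{3}{8\pi r_+^2}+\frac{\alpha\,(1+2\pi r_+T)^2(4\pi r_+T-1)}{16\pi r_+^6}\,.
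\ee
This is exact in $\alpha$ and holds for any matter. It is cubic in $T$, although the Wald entropy obeys the area law.

\subsection{Van der Waals behaviour in every dimension}

Add $cB^2v^p$, with $c>0$, to the $\Pi$ of Einstein gravity. For $d\geq5$ take $p=2$, which corresponds to the quartic Riemann theory $\ell=R-\frac c3Bv^3$. For $d=4$ take $p=5$ and use Theorem~\ref{thm2}. With $u=1/r_+$ and $\theta=2\pi T$,
\be
\Pi=2n\theta u-n(n-1)u^2+c\,\theta^2u^{p+2}(u+\theta)^p\,.
\ee

For $\theta>0$, the function $\Pi_u$ is strictly convex on $u>0$. It is positive and decreasing at $u=0$, and tends to $+\infty$ at large $u$. It also increases strictly with $\theta$, so its minimum over $u$ is a continuous, strictly increasing function of $\theta$. This minimum is negative for small $\theta$, as one sees at $u=1$. It is positive for large $\theta$, because
\be
\Pi_u\geq2n\theta-2n(n-1)u+c(p+2)\theta^{p+2}u^{p+1}\,.
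\ee

There is therefore exactly one critical temperature $T_c$. Above it the isotherms are monotonic, and below it each has exactly one Van der Waals loop. At the critical point $\Pi_u=\Pi_{uu}=0$, while $\Pi_{uuu}>0$ and $\Pi_{u\theta}>0$. These conditions give the mean field exponents $\beta=1/2$, $\gamma=1$ and $\delta=3$. The critical pressure is positive, since the critical isotherm increases with $u$ from $\Pi=0$.

\subsection{Arbitrary equations of state}

Let $P_*(V,T)$ be any smooth function near a compact rectangle in the quadrant $V>0$, $T>0$. There $(\psi,B)$ are coordinates and $B^2v^p\neq0$. Subtract the Einstein term from $16\pi P_*$, divide by $B^2v^p$, and approximate the result by polynomials in $(\psi,B)$. Theorems~\ref{thm1} and \ref{thm2} then show that {\em in each fixed dimension $d\geq4$, universal equations of state approximate $P_*$ uniformly on the rectangle, together with any prescribed number of derivatives}. For $d\geq5$, Riemann theories suffice.

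A dense linear subspace is dense in every closed affine subspace of finite codimension. Finitely many values of $P_*$ and finitely many equal area conditions can therefore be matched exactly. In particular, any number of phases with volumes in the chosen interval can be made to coexist in a fixed dimension. By contrast, the Lovelock multicritical points of \cite{WuMann} need more dimensions as the number of phases grows.

\section{Comparison to Lovelock gravity: distorted horizons}

The Lovelock equations have a thermodynamic form on static horizons of any shape \cite{Kothawala}. We now show that, among Riemann theories, no other equation of state in \eqref{general} extends in this way.

Consider metrics in coordinates $(x^a,y^i)$, with $a=0,1$, that are invariant under the linear action of $O(1,1)$ on $x$. The surface $x=0$ is then the bifurcation surface of a static horizon, on which we set $P=\frac12T^a{}_a$. Call a Riemann theory {\em universal on distorted horizons} if, for all such metrics, $P$ at a point of this surface is determined by the Riemann tensor at that point. This is a weak requirement, since it allows dependence on every curvature component. Lovelock theories satisfy it, because their field equations are algebraic in the curvature.

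Take a diagonal curvature tensor with arbitrary sectional curvatures
\be\label{diag}
K_{01}=K\,,\qquad K_{0i}=K_{1i}=B_i\,,\qquad K_{ij}\,,
\ee
and let $\ell(K,B_i,K_{ij})$ be the value of $L$ on it. This tensor is $O(1,1)$-invariant. So is the metric, quadratic in normal coordinates, that has this curvature at the origin. The field equations are
\be
\cE_{\mu\nu}=\cP_{\mu\alpha\beta\gamma}R_\nu{}^{\alpha\beta\gamma}-\tfrac12g_{\mu\nu}L+2\nabla^\alpha\nabla^\beta\cP_{\mu\alpha\nu\beta}\,,\qquad \cP^{\mu\nu\alpha\beta}=\frac{\partial L}{\partial R_{\mu\nu\alpha\beta}}\,.
\ee

Add to the metric an invariant perturbation that is homogeneous of degree four in the coordinates. The curvature at the origin is unchanged. The trace $\cE^a{}_a$ changes there by $2\partial^\alpha\partial^\beta\delta\cP^a{}_{\alpha a\beta}$, where $\delta\cP$ is the Hessian of $L$ applied to the flat linearized curvature $\delta R$. Now $\cP^a{}_{bac}$ is proportional to $\eta_{bc}$ times the derivative of $L$ in the direction $K$. Likewise $\cP^a{}_{iai}$, at fixed $i$, is proportional to the derivative in the direction $B_i$.

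Write $x^2=\eta_{ab}x^ax^b$ and $dx^2=\eta_{ab}dx^adx^b$. For the perturbations $(x^2)^2dx^2$ and $(x^2)^2(dy^i)^2$, the tensor $\Box_x\delta R$ is a nonzero multiple of the direction $K$ and the direction $B_i$ respectively. For $(y^i)^4dx^2$ and $(y^i)^4(dy^j)^2$, with $j\neq i$, the tensor $\partial_i^2\delta R$ is a nonzero multiple of the direction $B_i$ and the direction $K_{ij}$ respectively. None of the four may change $P$, and so
\be\label{Hess}
\ell_{KK}=\ell_{KB_i}=\ell_{B_iB_i}=\ell_{B_iK_{ij}}=0\qquad\text{(no sums)}\,.
\ee
It follows that
\be
\ell=AK+\sum_IF_I\prod_{i\in I}B_i\,,
\ee
where $I$ runs over the subsets of the $n$ horizon labels. Both $A$ and $F_I$ are polynomials in the $K_{jl}$, and $F_I$ involves only labels $j,l\notin I$.

Next we use permutation invariance. Fix $i$, and set $K=B_i$ and $B_j=K_{ij}$ for all $j\neq i$. This leaves all the $K_{jl}$ free, and makes the curvature tensor invariant under permutations of $\{0,1,i\}$. At such a point $\partial L/\partial K_{01}=\partial L/\partial K_{0i}$ and $\partial L/\partial K_{0j}=\partial L/\partial K_{ij}$, or equivalently
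\be\label{perm}
2\ell_K=\ell_{B_i}\,,\qquad \ell_{B_j}=2\ell_{K_{ij}}\,.
\ee
The first relation is the polynomial identity
\be\label{Aid}
2A=\sum_{J\not\ni i}F_{J\cup\{i\}}\prod_{j\in J}K_{ij}\,.
\ee

By \eqref{Aid}, if a monomial of $A$ contains the factor $K_{ij}$, then no other factor carries the label $j$. This holds for every $i$, so each monomial of $A$ is a product over disjoint pairs of labels. Since $A$ is symmetric in the horizon labels, it is a linear combination of the polynomials $m_{k-1}$, where $m_k$ is the sum of all such products with $k$ factors.

On diagonal tensors the $k$-th Lovelock density is $2^kk!$ times the corresponding sum over all $d$ labels. It satisfies \eqref{Hess}, and its $K$-derivative is $2^kk!\,m_{k-1}$. Subtracting a Lovelock Lagrangian from $L$, we may therefore assume $A=0$. Then \eqref{Aid} gives $F_I=0$ for every nonempty $I$, so $\ell=F_\emptyset$. The second relation in \eqref{perm} shows that $F_\emptyset$ is constant, and hence zero.

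\begin{theorem}\label{thm4}
If a Riemann theory is universal on distorted horizons, its Lagrangian agrees with a Lovelock Lagrangian on all curvature tensors \eqref{diag}. In particular, its equation of state on spherical horizons is the Lovelock one of \cite{HKM}, namely \eqref{Pih} with $\deg h\leq(d-1)/2$.
\end{theorem}

\section{Discussion}

Lovelock horizon thermodynamics has three properties: a universal equation of state, a horizon first law, and an extension to horizons of any shape. For Riemann theories in $d\geq5$ they select three strictly nested families of equations of state. Universality gives \eqref{general}, the first law reduces this to the quasi-topological family, and distortion reduces it to the Lovelock family. In $d=4$ all three families collapse to Einstein's equation of state.

This also bears on the suggestion of \cite{HKM} that $P-V$ criticality should be a feature of all gravitational theories. A generic theory has no universal HES, since \eqref{master2} depends on horizon data other than $r_+$ and $T$. Among the theories that have one, universality alone places no restriction on the shape of the isotherms in a compact region, up to arbitrarily small errors. The restrictions come from the first law. In four dimensions it excludes criticality to all orders in derivatives.

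The results have three limitations. They concern polynomial Lagrangians and power series, and singular functions of the curvature are known to evade the four-dimensional statements \cite{Borissova1,Borissova2}. They are local to the horizon, and we have not studied the global solutions or the dynamical stability of the new theories, whose field equations are of higher than second order. Finally, with covariant derivatives we have classified only the universal equations of state that are linear in $T$. Theorem~\ref{thm2} supplies infinitely many nonlinear ones, and the complete list remains to be found.

\end{document}
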